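# The Isothermal Binodals Near the Critical Endpoint of a Planar Lattice Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binodals near a critical endpoint are derived from the Hamiltonian of a short-range binary lattice gas, without any scaling postulate. The model is the square-lattice Blume–Emery–Griffiths mixture with strong cohesion, with or without unequal volatilities. At $T=T_e$ the spectator-phase binodal departs from its tangent with exponent $(\delta+1)/\delta=16/15$, as Widom conjectured. The critical-phase binodal has exponent $(1-\alpha)/\beta=8$ and, although $\alpha=0$, no logarithmic factor. Both laws are asymptotic equalities with nonzero amplitudes of known sign. For all $T$ near $T_e$ the spectator binodal is an affine image of the Ising free energy, up to an error of higher power.

## I. Introduction and Overview

A binary liquid begins to demix on a line of critical points, the lambda line. When the pressure is lowered the liquid eventually boils, and the line stops at a *critical endpoint* $E$. There a critical liquid coexists with a noncritical vapor, the *spectator phase*. At fixed temperature the vapor–liquid region of the density plane is bounded by two *binodals*, whose shapes near $E$ are our subject.

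Classical theory, as worked out by Borzi and Klinger, gives the spectator binodal a $4/3$ power and makes the critical binodal analytic. Widom proposed that $4/3$ should become $(\delta+1)/\delta$. Kim, Fisher and Barbosa [1], who review this history, obtained Widom's exponent and found the exponent $(1-\alpha)/\beta$ for the critical binodal. They took $\alpha>0$ and adopted the postulates of Ref. 2: the free energy is the lesser of two branches, one regular and one of scaling form.

Those postulates were tested on spherical models [3]. Their convexity requirements were examined in Ref. 4, and the scaling fields were later enlarged to include the pressure [5]. Simulations [6] and field theory [7] support the predicted endpoint singularities. We know of no published proof of the binodal laws for a short-range mixture with Ising exponents. The difficulty is that vapor bubbles of every size give the critical liquid nonintegrable interactions of unbounded range.

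Weak finite-range perturbations of the planar Ising model in zero field are now understood, for energy correlations by Ref. 8 and for spin correlations by Ref. 9. Here we prove both binodal laws, which requires unbounded range, a magnetic field and a competing phase. We use the contour method of Zahradník [13] and adapt the conditional-averaging renormalization of Ref. 9. From the preprints [9–11] we import only statements about the *unperturbed* Ising model.

Section II defines the mixture and lists the imported statements. The results are in Sec. III and are proved in Sec. IV. Section V notes what remains open.

## II. The Mixture and Its Ising Reference

### A. The lattice mixture

Each site of $\mathbb Z^2$ is vacant ($s_x=0$) or holds a particle of one of two species ($s_x=\pm1$). The Boltzmann weight is the exponential of

$$J\sum_{\langle xy\rangle}s_xs_y-\kappa\sum_{\langle xy\rangle}(s_x^2-s_y^2)^2+g\sum_x s_x^2+h\sum_x s_x+v\sum_{x\ {\rm isolated}}s_x. \tag{2.1}$$

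A particle is isolated if its four neighbors are vacant. We put $\kappa=rJ$ with $r$ fixed and large, so that $J$ measures $1/T$.

For $v=0$ this is the nearest-neighbor Blume–Emery–Griffiths model [12]. A fixed $v\ne0$, $|v|\le1$, gives the species different volatilities and breaks their symmetry. With $J_c=\frac12\ln(1+\sqrt2)$, we work in the region $|J-J_c|\le1/r$, $|g|\le2$, $|h|\le\frac12$.

Let $p$ be the logarithm of the partition function per site. The densities are $m=\partial_hp$ and $n=\partial_gp$. On a phase boundary, the densities of a phase are the limit points of $(m,n)$ as the boundary is approached from that phase at fixed $J$. Our results hold for every such limit point.

### B. Properties of the Ising model

Let $f(J,H)$ be the pressure of the square-lattice Ising model, and let $\langle\cdot\rangle_H$ be its state at $J_c$ in field $H$. Put

$$\epsilon_x=\tfrac12\sum_{y\sim x}\big(\sigma_x\sigma_y-\langle\sigma_x\sigma_y\rangle_0\big),\qquad e(H)=\langle\epsilon_0\rangle_H,\qquad \Xi(t,H)=f(J_c+t,H)-f(J_c+t,0).$$

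Write $\Lambda_N(z)$ for the square of radius $N$ about $z$. Let $P^H_{N,z}$ be the conditional expectation in $\langle\cdot\rangle_H$ given the spins on and outside its boundary. We omit $H$ and $z$ when they vanish. "Even" and "odd" refer to spin reversal.

Besides Griffiths' inequalities we use five facts.

**(I1)** (Ref. 9, Prop. 4.1, in the form derived in Ref. 10, Sec. 2.2.) There are linear functionals $\tau$ on even local functions and $\eta$ on odd ones, with $\tau(1)=0$ and $\tau(\epsilon_0)=\eta(\sigma_0)=1$. They are invariant under lattice symmetries, and under $P_{N,z}$ when the square encloses the support. If $F$ is supported in $\Lambda_R$, with $R\ge R_0$ and $N\ge CR$, then $|\tau(F)|\le CR\|F\|_\infty$ or $|\eta(F)|\le CR^{1/8}\|F\|_\infty$, according to parity. Moreover,

$$\|P_NF-\langle F\rangle_0-\tau(F)P_N\epsilon_0\|_\infty\le C(R/N)^{11/4}\|F\|_\infty \tag{2.2}$$

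if $F$ is even and invariant under quarter turns, while

$$\|P_NF-\eta(F)P_N\sigma_0\|_\infty\le C(R/N)^{7/8}\|F\|_\infty \tag{2.3}$$

if $F$ is odd. Also $\|P_N\epsilon_0\|_\infty\le C/N$ and $\|P_N\sigma_0\|_\infty\le CN^{-1/8}$. Finally, $\tau(F)=\lim d_N(F)/d_N(\epsilon_0)$, where $d_N(F)$ is the change in $\langle F\rangle_0$ caused by plus boundary conditions on a disk of radius $4N$.

**(I2)** (Ref. 11; Ref. 9, Cor. 2.2.) There is $\theta\in(0,1]$ with the following property. In any external fields, and for $N\ge8R$, changing the spins outside $\Lambda_N$ changes each conditional probability in $\Lambda_R$ by a factor within $\exp[\pm C(R/N)^\theta]$.

**(I3)** (Ref. 15, Cor. 1.3.) In any external fields, the covariance of $\sigma_x$ and $\sigma_y$ is at most $\langle\sigma_x\sigma_y\rangle_0\le C(1+|x-y|)^{-1/4}$.

**(I4)** (Ref. 16.) As $H\downarrow0$, $\langle\sigma_0\rangle_H\sim BH^{1/15}$ with $0<B<\infty$. Hence $\Xi(0,H)\sim\frac{15}{16}B|H|^{16/15}$.

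**(I5)** (Ref. 17; for the full plane, Ref. 9, Thm. 1.1 without perturbation.) The functions $N^{1+k/8}\langle\epsilon_0\prod_{i\le k}\sigma_{Nx_i}\rangle_0$ and $N^{k/8}\langle\prod_{i\le k}\sigma_{Nx_i}\rangle_0$ converge at distinct nonzero points. For $k=2$ the first limit is a positive multiple of $|x_1-x_2|^{3/4}/(|x_1||x_2|)$.

We show in Sec. IV D that $e(H)\sim A|H|^{8/15}$ with $0<A<\infty$.

## III. The Endpoint Binodals

There is an $r_0$ such that the following three theorems hold for all $r\ge r_0$ and $|v|\le1$.

### A. Lambda line and endpoint

**Theorem 1.** *One has $p=\max(p_0,p_1)$, where the vapor branch $p_0$ is smooth. Vapor and liquid coexist on a surface $g=g_\sigma(J,h)$, with the liquid at larger $g$. There is a smooth curve $h=0$, $J=J_\lambda(g)$, with $dJ_\lambda/dg<0$, which meets this surface at exactly one point $E=(J_e,g_e,0)$. At each point of the curve with $g>g_e$, the difference $m(h)-m(0)$ is asymptotic to a positive multiple of $\operatorname{sgn}(h)|h|^{1/15}$.*

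The endpoint is thus of type SB in the classification of Ref. 1 when $v=0$, and of type NB otherwise.

Denote the endpoint densities of vapor and liquid by $(m^\alpha_e,n^\alpha_e)$ and $(m^\lambda_e,n^\lambda_e)$. Put $\Delta n=n_e^\lambda-n_e^\alpha$ and $l=(m_e^\lambda-m_e^\alpha)/\Delta n$. In terms of the second derivatives of $p_0$ at $E$, define

$$\chi=p_{hh}-lp_{hg},\qquad a=(p_{hg}-lp_{gg})/\chi,\qquad \mathcal D=p_{hh}p_{gg}-p_{hg}^2. \tag{3.1}$$

The quantities $\Delta n$, $\chi$ and $\mathcal D$ are positive. Two further constants, $U_t$ and $U_h$, tend to 1 as $r\to\infty$.

### B. Spectator-phase binodal

**Theorem 2.** *Let $t=J-J_e$, and let $(m_T,n_T)$ be the densities of the coexisting vapor at $h=0$. Put $\rho=|t|+|m-m_T|^{8/15}$. As $\rho\to0$ the vapor binodal obeys*

$$n-n_T=a(m-m_T)-\frac{\mathcal D}{\chi\,\Delta n}\,\Xi\Big(U_tt,\ \frac{U_h(m-m_T)}{\chi}\Big)+O(\rho^{2+1/80}). \tag{3.2}$$

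*In particular, at $T=T_e$,*

$$n-n^\alpha_e-a(m-m^\alpha_e)\sim-\frac{15B\,\mathcal D}{16\,\chi\,\Delta n}\left|\frac{U_h(m-m^\alpha_e)}{\chi}\right|^{16/15}. \tag{3.3}$$

Equation (3.3) is Widom's law with $\delta=15$. Equation (3.2) describes its crossover on both sides of $T_e$, in the scaling region $|m-m_T|\asymp|t|^{15/8}$.

For $v=0$ one has $a=m_e^\alpha=0$. The law then reads $1-n/n_e^\alpha\sim\frac{15}{16}B|m/n_e^\alpha|^{16/15}$, up to a factor $1+O(e^{-2\kappa})$ in the amplitude.

### C. Critical-phase binodal

**Theorem 3.** *There is a constant $Q>0$, of order $e^{-4\kappa}$, such that the liquid binodal at $T=T_e$ obeys*

$$n-n_e^\lambda\sim QA\left|\frac{m-m_e^\lambda}{U_hB}\right|^{8}. \tag{3.4}$$

The exponent is $(1-\alpha)/\beta$ with $\alpha=0$ and $\beta=\frac18$, a marginal case not covered by Ref. 1. The logarithm in the specific heat does not enter (3.4). The binodal bends away from the vapor.

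## IV. Derivation of the Binodals

We first choose a large scale ratio $L$, then a large initial scale $\ell_0$, and finally $r$.

### A. Elimination of vapor bubbles

**Lemma 1.** *One has $p=\max(p_0,p_1)$, where*

$$p_0=2e^{g-4\kappa}\cosh(h+v)+O(e^{-6\kappa}), \tag{4.1}$$

*and $p_1-g$ is the pressure of the Ising model $(J,h)$ with an additional even, square-symmetric, exponentially decaying interaction*

$$\Phi=\frac{e^{-g-4\kappa}}{2\cosh h}\sum_xG_x+O(e^{-6\kappa}),\qquad G_x=\exp\Big(-J\sigma_x\sum_{y\sim x}\sigma_y\Big). \tag{4.2}$$

*Both $p_0$ and $\Phi$ are smooth. The estimates hold for three derivatives, each derivative in $J$ costing a factor $O(r)$.*

*Proof.* Draw a dual edge between each occupied site and each vacant neighbor. The connected components of these edges are the contours $\gamma$. The bounded faces of $\gamma$, viewed as sets of sites, make up $\operatorname{Int}\gamma$, and $|\operatorname{Int}\gamma|\le|\gamma|^2$. A face is odd if a path from it to infinity crosses $\gamma$ an odd number of times.

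A contour is *in* a finite set $D$ if $\operatorname{Int}\gamma\subset D$ and $\gamma$ does not touch the dual boundary $\partial D$. Let $Z_q(D)$ sum the configurations whose contours are all in $D$ and whose exterior is vacant ($q=0$) or occupied ($q=1$). Bonds leaving $D$ are omitted.

An isolated particle is a one-site face of a contour. Summing over its species shows that the $v$ term only supplies a factor $\cosh(h+v)/\cosh h$. We combine these factors with $e^{-\kappa|\gamma|}$ into a weight $\omega_q(\gamma)\le e^{-(\kappa-1)|\gamma|}$.

Put $\Theta_q(\gamma)=\prod Z_{1-q}(D')/Z_q(D')$, the product being over the odd faces of $\gamma$. In each odd face of an external contour, replace $Z_{1-q}$ by $Z_q$ at the cost of this ratio. For $q=1$, also restore the Ising bonds crossing $\gamma$ and compensate for them. Iterating inward gives

$$Z_0(D)=\sum_\Gamma\prod_{\gamma\in\Gamma}\omega_0\Theta_0,\qquad
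Z_1(D)=e^{g|D|}\sum_\sigma e^{J\sum\sigma_x\sigma_y+h\sum\sigma_x}\sum_\Gamma\prod_{\gamma\in\Gamma}\omega_1\Theta_1\,e^{-J\sum_{\gamma}\sigma_x\sigma_y}. \tag{4.3}$$

Here $\Gamma$ runs over families of mutually nontouching contours in $D$, and $\sum_\gamma$ is over the bonds crossing $\gamma$.

*Truncation.* Multiply $\Theta_q$ by a smooth cutoff, with values in $[0,1]$, of the variable $|\gamma|^{-1}\ln\Theta_q$. The cutoff equals 1 below a constant $c_2$ and 0 above $c_2+1$. This defines $\tilde Z_q\le Z_q$, with pressures $p_q$.

Derivatives of $\ln\Theta_q$ are differences of cumulants, so they grow at most polynomially in $|\gamma|$. For large $\kappa$ the cluster expansion [14] therefore converges, with derivatives, at each fixed $\sigma$. It yields $p_0$ and $\Phi$. The interaction $\Phi$ is even because the spins enter the contour weights only through products $\sigma_x\sigma_y$. The unit square gives the leading terms in (4.1) and (4.2).

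For every finite $D$,

$$\big|\ln\tilde Z_q(D)-p_q|D|\big|\le c_0|\partial D|, \tag{4.4}$$

with $c_0$ independent of $c_2$ once $\kappa$ is large. For $q=0$ this follows from the cluster expansion.

For $q=1$, take a translation-invariant Gibbs state of the effective spin model, with entropy $s$ per site. The lexicographic chain rule gives $S(D|D^c)\le s|D|\le S(D)$. The variational principle in $D$ and the second inequality give the lower bound in (4.4). The Gibbs property and the first inequality give the upper bound. Criticality is no obstacle to either.

*Removal of the truncation.* We follow Ref. 13. Put $p^*=\max(p_0,p_1)$, $a_q=p^*-p_q$, $c_1=c_0+1$ and $c_2=1+c_0+c_1$. We prove by induction on $|D|$ that

$$Z_q(D)\le\exp(p^*|D|+c_1|\partial D|). \tag{4.5}$$

Call $\gamma$ small if $a_q|\operatorname{Int}\gamma|^{1/2}\le1$, and large otherwise. For a small contour in $D$, induction and (4.4) give

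$$\ln\Theta_q\le a_q|\operatorname{Int}\gamma|+(c_0+c_1)|\gamma|\le c_2|\gamma|,$$

so it is not truncated.

Now fix the family $\Gamma$ of large external contours, with exterior ${\rm Ext}$. Apply (4.4) to the exterior and (4.5) to the faces:

$$Z_q(D)\le e^{p^*|D|+c_0|\partial D|}\sum_\Gamma e^{-a_q|{\rm Ext}|}\prod_{\gamma\in\Gamma}e^{-\kappa'|\gamma|},\qquad\kappa'=\kappa-1-c_0-2c_1.$$

If $a_q=0$, the sum equals 1. Otherwise consider a gas of large contours with weights $e^{-(\kappa'-1)|\gamma|}$. Its partition functions satisfy $|\ln\hat Z(D')-\hat p|D'||\le\frac12|\partial D'|$. Large contours are longer than $1/a_q$, so $\hat p\le e^{-1/a_q}\le a_q$. Consequently

$$e^{-a_q|{\rm Ext}|}\le e^{-\hat p|D|}\prod_{\gamma\in\Gamma}e^{|\gamma|}\prod_{{\rm faces}\ D'}\hat Z(D').$$

The sum over $\Gamma$ is then at most $e^{-\hat p|D|}\hat Z(D)\le e^{|\partial D|}$. This proves (4.5), and so $p\le p^*$. The bound $Z_q\ge\tilde Z_q$ gives $p\ge p^*$. ∎

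### B. Change of scale

Let $L$ and $\ell_0$ be odd, and put $\ell_k=\ell_0L^k$. At scale $\ell$, tile the lattice by $\ell\times\ell$ blocks, one of them centered at the origin.

A *potential* $V$ assigns a function $V_X$ of the spins in $X$ to each finite set $X$ of blocks connected through sides or corners. It must respect the symmetries of the tiling, and additive constants are ignored. Define

$$\|V\|=\sum_{X\ni b}e^{|X|}\operatorname{osc}V_X,\qquad \Psi_H(V)=\lim_{\Lambda}\frac1{|\Lambda|}\ln\Big\langle\exp\sum_{X\subset\Lambda}\big(V_X-\langle V_X\rangle_H\big)\Big\rangle_H,$$

where $b$ is any fixed block and $\operatorname{osc}$ is the oscillation. The functional $\Psi_H$ is convex, with Lipschitz constant $\ell^{-2}$. We write $\Psi=\Psi_0$. The remainder in (4.2) is $O(e^{-6\kappa})$ in this norm at scale $\ell_0$.

Split $V$ into *pieces* $F_i$, each with a *shadow* $S_i$ made of blocks of side $L\ell$.

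- For a block $b$ with center $z$ and for $d\le\sqrt L$, the *short* piece is $F_{b,d}=d^{-1}\sum_{X\ni b,\,|X|=d}V_X$. It is supported in $\Lambda_{d\ell}(z)$ and is invariant under quarter turns about $z$. Its shadow is the $3\times3$ array of large blocks centered on the one containing $b$. This array contains $\Lambda_{L\ell}(z)$.
- Each $V_X$ with $|X|>\sqrt L$ is a *long* piece. Its shadow consists of the large blocks that $X$ meets. Cutting a tour of $X$ into segments of $L$ blocks shows that there are at most $4+8|X|/L$ of them.

Hence, for any large block $b'$,

$$\sum_{i:\,S_i\ni b'}e^{3|S_i|}\operatorname{osc}F_i\le C_L\|V\|, \tag{4.6}$$

and the long pieces contribute at most $CL^2e^{-\sqrt L/2}\|V\|$.

Let $\mathcal L^H$ replace each short piece by $P^H_{L\ell,z}F_{b,d}$, keep each long piece, and assign every piece to its shadow.

**Lemma 2.** *On a complex ball of potentials there are bounded analytic maps $\mathcal R^H(V)=\mathcal L^HV+O(\|V\|^2)$ and $c^H(V)=O(\|V\|^2)$ such that, for real $V$,*

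$$\Psi_H(V)=\ell^{-2}c^H(V)+\Psi_H(\mathcal R^HV). \tag{4.7}$$

*The radius and the bounds depend only on $L$. At $H=0$ the maps respect spin reversal.*

*Proof.* Center the pieces in $\langle\cdot\rangle_H$ and expand $\prod_i(1+\phi_i)$, where $\phi_i=e^{F_i}-1$. Group each term into families connected by overlapping shadows.

Suppose a family consists of one short piece. No other factor then depends on the spins in its shadow. By the Markov property we may replace its $\phi_i$ by $P^H_{L\ell,z}\phi_i$ without changing the expectation.

The result is a gas of families $\Gamma$ with disjoint shadows $S_\Gamma$ and spin-dependent activities $z_\Gamma$. Summing over spanning trees uses one factor $e^{|S_i|}$ in (4.6). For small $V$ it gives

$$\sum_{\Gamma:\,S_\Gamma\ni b'}e^{2|S_\Gamma|}\|z_\Gamma\|_\infty\le1.$$

This is the Kotecký–Preiss condition [14], with a factor $e^{|S_\Gamma|}$ to spare. At each fixed $\sigma$, the logarithm of the gas partition function is therefore a potential of bounded norm at scale $L\ell$.

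Call this potential $\mathcal R^HV$, and call its mean per small block $c^H(V)$. Its linear part is $\mathcal L^HV$, which has mean zero. Restricting the pieces to a large square affects the logarithm only by $o(|\Lambda|)$, so (4.7) follows. ∎

Cauchy's estimates bound the derivatives of these maps. We write $\mathcal L_j,\mathcal R_j,c_j$ for the maps at scale $\ell_j$ and $H=0$, and put $\mathcal L_{k,j}=\mathcal L_{k-1}\cdots\mathcal L_j$.

Let $\tau(V)$ and $\eta(V)$ be the sums, per site, of $\tau$ over the even parts and of $\eta$ over the odd parts of the $V_X$. By (I1), $\mathcal L$ conserves both, and

$$\ell|\tau(V)|+\ell^{15/8}|\eta(V)|\le C\|V\|.$$

Put $\mathcal E=\sum_x\epsilon_x$ and $\mathcal S=\sum_x\sigma_x$ at scale $\ell_0$. Set $\mathcal E_k=\mathcal L_{k,0}\mathcal E$ and $\mathcal S_k=\mathcal L_{k,0}\mathcal S$.

**Lemma 3.** *For large $L$, $\|\mathcal E_k\|\le C\ell_k$ and $\|\mathcal S_k\|\le C\ell_k^{15/8}$. For $V$ at scale $\ell_j$,*

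$$\mathcal L_{k,j}V=\begin{cases}\tau(V)\mathcal E_k+O(L^{-2(k-j)/3}\|V\|),&V\text{ even},\\[2pt] \eta(V)\mathcal S_k+O(L^{6(k-j)/5}\|V\|),&V\text{ odd}.\end{cases} \tag{4.8}$$

*Proof.* Apply (2.2) or (2.3) to $F_{b,d}$ with $R=d\ell$ and $N=L\ell$. Sum over $d$ using the weight $e^d$, and then over the $L^2$ blocks in a large block. The long pieces, and their contributions to $\tau$ and $\eta$, are exponentially small in $\sqrt L$. In the two cases we obtain

$$\|\mathcal LV\|\le CL\ell|\tau(V)|+CL^{-3/4}\|V\|,\qquad \|\mathcal LV\|\le C(L\ell)^{15/8}|\eta(V)|+CL^{9/8}\|V\|,$$

with $C$ independent of $L$. Choose $L$ so that the last coefficients are at most $L^{-2/3}$ and $L^{6/5}$. Iteration bounds $\mathcal E_k$ and $\mathcal S_k$. Applying the same inequalities to $V-\tau(V)\mathcal E_j$ and $V-\eta(V)\mathcal S_j$ gives (4.8). ∎

We shall often change the $\mathcal L_j$ by operators whose norms have a bounded sum. By Gronwall's inequality the products remain $O(L^{15(k-j)/8})$. If parity is preserved, they are $O(L^{k-j})$ on even potentials.

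### C. Comparison with the Ising free energy

Write an even potential at scale $\ell_k$ as $W_k=y_k\mathcal E_k/\ell_k+w_k$, with $\tau(w_k)=0$. Let $N_k^y$ and $N_k^w$ be the corresponding components of $\mathcal R_k-\mathcal L_k$. For small $w_0$, solve

$$y_k=-\sum_{j\ge k}L^{k-j-1}N^y_j(W_j),\qquad w_k=\mathcal L_{k,0}w_0+\sum_{j<k}\mathcal L_{k,j+1}N^w_j(W_j). \tag{4.9}$$

By Lemmas 2 and 3, the right sides define a contraction on a small ball in the norm $\sup_kL^{k/2}\|W_k\|$. The solution is a trajectory of the maps $\mathcal R_k$. It is analytic in $w_0$ and satisfies

$$y_0=\varphi(w_0)=O(\|w_0\|^2),\qquad \|W_k\|\le C\|w_0\|L^{-k/2}.$$

We call its initial potential $W$ *critical*. The pressure $\Psi(W)=\sum_k\ell_k^{-2}c_k(W_k)$ is analytic in $w_0$ and is $O(\|w_0\|^2)$.

Fix a critical $W$. The derivatives $D\mathcal R_j(W_j)$ preserve parity and differ from $\mathcal L_j$ by $O(\|W\|\ell_j^{-1/2})$. Let $Y_k$ and $\tilde{\mathcal S}_k$ be the images of an even $Y$ and of $\mathcal S$ under their product. Then

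$$Y_k=\tau_W(Y)\mathcal E_k+O(\ell_k^{1/2}\|Y\|),\qquad \tilde{\mathcal S}_k=U_h\mathcal S_k+O(\ell_k^{11/8}), \tag{4.10}$$

where $\tau_W=\tau+O(\|W\|)$ is linear and $U_h=1+O(\|W\|)$.

To see this, treat $(D\mathcal R_j-\mathcal L_j)Y_j$ as a source of norm $O(\|W\|\ell_j^{1/2}\|Y\|)$ and propagate it by (4.8). The values of $\tau$ on these sources form a geometric series with sum $\tau_W(Y)-\tau(Y)$. The tail of that series and the remainders in (4.8) give the stated error. The odd case is the same, with sources of norm $O(\|W\|\ell_j^{11/8})$.

Define the linear functional $\mathcal B(Y)=\sum_j\ell_j^{-2}Dc_j(W_j)Y_j$, whose norm is $O(\|W\|)$. Put

$$\Psi^s(Y,h)=\Psi(W+Y+h\mathcal S)-\Psi(W)-\mathcal B(Y).$$

This function is convex. For $W=0$ and $Y=t\mathcal E$ it reduces to

$$f_s(t,h)=f(J_c+t,h)-f(J_c,0)-t\,\partial_Jf(J_c,0).$$

**Lemma 4.** *Let $Y$ be even, let $\rho\ge\|Y\|+|h|^{8/15}$ be small, and put $\xi=|h|^{-8/15}$.*

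*(a) $\Psi^s=O(\rho^2|\ln\rho|)$. Its Lipschitz constants are $O(\rho|\ln\rho|)$ in $Y$ and $O(\rho^{1/8}|\ln\rho|)$ in $h$.*

*(b) $\Psi^s(Y,h)-\Psi^s(Y,0)=\Xi(\tau_W(Y),U_hh)+O(\rho^{2+1/80})$.*

*(c) If $\|Y\|=O(\xi^{-13/12})$, then $\Psi^s(Y,h)=f_s(\tau_W(Y),U_hh)+O(\xi^{-13/6}\ln\xi)$.*

*Proof.* Let $V_j$ be the trajectory of $W+Y+h\mathcal S$. Suppose that $u=\ell_k\|Y\|+\ell_k^{15/8}|h|$ is below a small constant $u_0$, and put $u_j=u\ell_j/\ell_k$. By induction,

$$V_j=W_j+Y_j+h\tilde{\mathcal S}_j+O(u_j^2),\qquad j\le k.$$

Indeed, the quadratic error made at step $i$ is amplified by at most $CL^{15(j-i)/8}$, and $\sum_{i<j}L^{15(j-i)/8}u_i^2\le Cu_j^2$ because $15/8<2$. With (4.10) this gives

$$V_k=\tau_W(Y)\mathcal E_k+U_hh\,\mathcal S_k+O(u^2+\ell_k^{-1/2}). \tag{4.11}$$

By parity, $c_j(V_j)=c_j(W_j)+Dc_j(W_j)Y_j+O(u_j^2)$. Iterating (4.7), and bounding the tails of the series for $\Psi(W)$ and $\mathcal B(Y)$, we find

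$$\Psi^s(Y,h)=\Psi(V_k)+O\big[\ell_k^{-2}(ku^2+\ell_k^{-1/2})\big]. \tag{4.12}$$

Both formulas also hold for the trajectory $I_j$ of the pure Ising potential $\tau_W(Y)\mathcal E+U_hh\mathcal S$, with $f_s(\tau_W(Y),U_hh)$ on the left of (4.12). Hence $\|V_k-I_k\|=O(u^2+\ell_k^{-1/2})$.

For (a), take $\ell_k\asymp1/\rho$. The Lipschitz bounds then follow from convexity.

For (c), take $\ell_k\asymp\xi^{9/10}$, so that $u=O(\xi^{-11/60})$, and subtract the two versions of (4.12).

For (b), take $\ell_i\asymp\rho^{-9/10}$ and $\ell_k\asymp1/\rho$. Then $\|V_i-I_i\|=O(\rho^{1/5})$. For $i\le j\le k$ both trajectories have norm $O(\rho\ell_j)$, and these norms have a bounded sum. Therefore

$$\|V_j-I_j\|\le C\rho^{1/5}(\ell_j/\ell_i)^{15/8}\le C\rho^{1/80}(\ell_j/\ell_k)^{15/8}.$$

The terms $j\ge i$ in the iterated identity (4.7), including the terminal pressure, thus differ between the two trajectories by $O(\rho^{2+1/80})$. The same is true at $h=0$.

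For $j<i$, the function $c_j(V_j)$ is even, analytic and bounded in $h$ on a disk of radius of order $\ell_j^{-15/8}$. It therefore differs from its value at $h=0$ by $O(h^2\ell_j^{15/4})$, and so does $c_j(I_j)$. These terms contribute $O(h^2\ell_i^{7/4})=O(\rho^{87/40})$, which proves (b). ∎

### D. The Ising energy in a field

**Lemma 5.** *Put $\xi=|H|^{-8/15}$. Then $e(H)\sim A/\xi$ with $0<A<\infty$. There is $c>0$ such that, for small $|t|\xi$,*

$$f_s(t,H)=\Xi(0,H)+t\,e(H)+O\big[t^2\ln\xi+\xi^{-2}(|t|\xi)^{1+c}\big]. \tag{4.13}$$

*Proof.* Take $H>0$. By (I3), the magnetization of $\Lambda_N$ has variance at most $CN^{15/4}$ in any fields and boundary conditions. Differentiating in $H$ therefore gives

$$\|P_N^HF-P_NF\|_\infty\le CHN^{15/8}\operatorname{osc}F. \tag{4.14}$$

*The remainder in (4.13).* This remainder is exactly $\Psi_H(t\mathcal E)$. Let $\ell_k$ be the last scale below $\xi$. By (4.14), $\|\mathcal L_j^H-\mathcal L_j\|\le CH\ell_j^{15/8}$, and these norms have a bounded sum over $j<k$.

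For $j\le k$, the linear flow of $\mathcal E$ under $\mathcal L^H$ then differs from $\mathcal E_j$ by at most

$$C\sum_{i<j}(\ell_j/\ell_i)^{15/8}H\ell_i^{15/8}\ell_i\le C\ell_j.$$

As in Lemma 4, the nonlinear trajectory of $t\mathcal E$ has norm $O(|t|\ell_j)$. Each step of (4.7) contributes $O(t^2)$. It remains to show that, for small $V$ at any scale $\ell$,

$$0\le\Psi_H(V)\le C\ell^{-2}\|V\|^{1+c}. \tag{4.15}$$

The lower bound is Jensen's inequality. For the upper bound, divide the plane into cells of side $K\ell$. Discard the terms with $|X|>K^{1/4}$ and those within $K^{1/2}\ell$ of a cell wall. This costs $CK^{-1/2}\|V\|$ per block.

Given the wall spins, the cells are independent. In each cell the retained sum of centered terms is bounded by $K^2\|V\|$. By (I2), its conditional mean is at most $CK^{2-\theta/4}\|V\|$. Hoeffding's lemma now gives

$$\ell^2\Psi_H(V)\le CK^{-\theta/4}\|V\|+CK^2\|V\|^2.$$

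The choice $K\asymp\|V\|^{-1/3}$ proves (4.15), and hence (4.13).

*Existence of $A$.* Telescope (4.14) over dyadic radii, using $\|P_N\epsilon_0\|_\infty\le C/N$. This yields

$$\|P^H_N\epsilon_0-P_N\epsilon_0\|_\infty\le CHN^{7/8}.$$

Fix a small $\zeta$ and a large $K$, and put $F=P_{\zeta\xi}\epsilon_0$. Then $\|F\|_\infty\le C/(\zeta\xi)$ and $e(H)=\langle F\rangle_H+O(\zeta^{7/8}/\xi)$.

Switch off the field outside $\Lambda_{K\xi}$, using (I2). Then switch it off inside $\Lambda_{2\zeta\xi}$, using the variance bound. If $M$ is the magnetization of the remaining annulus, we obtain

$$\xi|e(H)-e^*(H)|\le C\zeta^{7/8}+C\zeta^{-1}(\zeta/K)^\theta,\qquad e^*(H)=\frac{\langle\epsilon_0e^{HM}\rangle_0}{\langle e^{HM}\rangle_0}. \tag{4.16}$$

At fixed $\zeta$ and $K$, the moments $\xi\langle\epsilon_0(HM)^k\rangle_0$ and $\langle(HM)^k\rangle_0$ converge by (I5). To justify passing to the limit in the sums over spin positions, replace $\epsilon_0$ by $F$ and condition outside disjoint squares around the spins. By (I1), each spin contributes at most a constant times the $-1/8$ power of the distance to the nearest other insertion. This is the usual integrable majorant [18].

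The variance bound makes $\langle e^{2|HM|}\rangle_0$ bounded, so the exponential series converge uniformly. Thus $\xi e^*(H)$ has a finite limit. Taking $\zeta$ small and then $K$ large in (4.16) shows that $\xi e(H)$ has one too.

*Positivity of $A$.* Griffiths' inequalities give

$$e(H)\ge e^*(H)\ge\frac{H^2\langle\epsilon_0M^2\rangle_0}{2\langle\cosh HM\rangle_0}.$$

By (I5), $\xi$ times the last expression has a positive limit. ∎

### E. Location of the endpoint

We first need the sign of $\tau(G_0)$ at $J=J_c$. Removing the four bonds at the origin one at a time gives

$$\langle G_0\rangle=\prod_{i=1}^4\big(\cosh J_c-\sinh J_c\,\langle\sigma_0\sigma_{y_i}\rangle_{(i)}\big),$$

where the subscript $(i)$ means that the first $i-1$ bonds are absent. Each factor is positive, and by Griffiths' inequality none increases under plus boundary conditions. The first factor alone gives $d_N(G_0)\le-c'\,d_N(\epsilon_0)$ with $c'>0$. Hence $\tau(G_0)<0$, and (4.2) yields

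$$\tau(\partial_g\Phi)=\tfrac12e^{-g-4\kappa}|\tau(G_0)|+O(e^{-6\kappa})>0\qquad(h=0). \tag{4.17}$$

By Lemma 1, the liquid has potential $V=(J-J_c)\mathcal E+\Phi+h\mathcal S$. Its pressure $p_1$ equals $g+\Psi(V)$ plus the smooth function $f(J_c,0)+(J-J_c)\partial_Jf(J_c,0)+\langle\Phi\rangle_0$, the last mean being taken per site.

At $h=0$, $V$ is critical when

$$J-J_c+\tau(\Phi)=\ell_0^{-1}\varphi\big(\Phi-\tau(\Phi)\mathcal E\big).$$

The implicit function theorem gives a smooth solution $J_\lambda(g)=J_c+O(e^{-4\kappa})$. By (4.17), $dJ_\lambda/dg<0$.

Along this curve, and also at fixed $(J,h)$, the difference $p_1-p_0$ increases with $g$ at the rate $1+O(e^{-4\kappa})$. It changes sign because $f(J_c,0)\simeq0.93$. This determines a Lipschitz surface $g_\sigma$ and a unique point $E$. The remaining assertion of Theorem 1 is proved in Sec. IV G.

Let $W$ be the critical potential at $E$. For $x=(J,g,h)$ near $E$, put $Y(x)=t\mathcal E+\Phi(x)-\Phi(E)$, which is even. Then

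$$p_1(x)=p^{\rm reg}(x)+\Psi^s(Y(x),h), \tag{4.18}$$

with $p^{\rm reg}$ smooth. By Lemma 4(a), the liquid densities at $E$ are the derivatives of $p^{\rm reg}$. They equal $(0,1)+O(e^{-4\kappa})$. Together with (4.1), this shows that $\Delta n$, $\chi$ and $\mathcal D$ are positive.

### F. Derivation of the spectator-phase binodal

Let $x_T=(J,g_T,0)$ and $x=(J,g,h)$ lie on the coexistence surface, and put $\rho=|t|+|h|^{8/15}$. Then $g-g_T=O(h)$ and $Y(x)-Y(x_T)=O(h)$.

By (4.18) and Lemma 4(a), $g_T-g_e$ is linear in $t$ up to $O(t^2\ln|t|)$. Hence

$$\tau_W(Y(x_T))=U_tt+O(t^2\ln|t|),\qquad U_t=1+O(re^{-4\kappa}).$$

Subtract the equations $p_1=p_0$ at $x$ and at $x_T$. The smooth parts give $\Delta n\,(g-g_T+lh)+O(\rho|h|)$. Lemma 4(a) lets us replace $Y(x)$ by $Y(x_T)$, and $\tau_W(Y(x_T))$ by $U_tt$. Lemma 4(b) then gives

$$g-g_T=-lh-\Xi(U_tt,U_hh)/\Delta n+O(\rho^{2+1/80}). \tag{4.19}$$

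Since $p_0$ is smooth, the vapor densities obey

$$m-m_T=p_{hh}h+p_{hg}(g-g_T)+O(\rho|h|),\qquad n-n_T=p_{hg}h+p_{gg}(g-g_T)+O(\rho|h|).$$

The first equation gives $m-m_T=\chi h+O(\rho^2|\ln\rho|)$, so the present $\rho$ is comparable to that of Theorem 2.

In the combination $n-n_T-a(m-m_T)$ the terms linear in $h$ cancel. The coefficient of $-\Xi/\Delta n$ is $p_{gg}-ap_{hg}=\mathcal D/\chi$. By Lemma 4(a) with $W=0$, replacing $h$ by $(m-m_T)/\chi$ in $\Xi$ costs $O(\rho^{17/8}\ln^2\rho)$. This proves (3.2), and (I4) gives (3.3). ∎

### G. Derivation of the critical-phase binodal

Take $J=J_e$, $h\ne0$ and $g-g_e=O(h)$, a region that contains the coexistence curve. Put $\xi=|h|^{-8/15}$, so that $Y(x)=O(\xi^{-15/8})$. For every even $Y=O(\xi^{-13/12})$, Lemmas 4(c) and 5 give

$$\Psi^s(Y,h)=\Xi(0,U_hh)+\tau_W(Y)\,e(U_hh)+o(\xi^{-25/12}). \tag{4.20}$$

Suppose $p_1$ is differentiable in $(g,h)$ at $x$. The derivative of $\Psi^s$ along $\partial_g\Phi$ lies between the backward and forward difference quotients, by convexity. With step $\xi^{-13/12}$, (4.20) determines both quotients up to $o(1/\xi)$. Hence

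$$n-n_e^\lambda=Q\,e(U_hh)+o(1/\xi),\qquad Q=\tau_W\big(\partial_g\Phi(E)\big). \tag{4.21}$$

Since $\tau_W-\tau=O(e^{-4\kappa})$, (4.17) shows that $Q$ is positive and of order $e^{-4\kappa}$.

For $m$, use difference quotients along $\mathcal S+\partial_h\Phi$ with step $\zeta|h|$. The last two terms of (4.20) contribute $o(\xi^{-1/8})$. Letting $h\to0$ and then $\zeta\to0$, we obtain from (I4)

$$m-m_e^\lambda\sim\operatorname{sgn}(h)\,U_hB\,|U_hh|^{1/15}. \tag{4.22}$$

These estimates are uniform, so they hold for all limit points on the coexistence curve. Eliminating $h$ with Lemma 5 gives (3.4).

The derivation of (4.22) used only that $W$ is critical. It therefore applies at every point of the curve $J_\lambda(g)$ with $g>g_e$, which completes Theorem 1. ∎

## V. Conclusions

For a planar lattice mixture with strong cohesion, the two endpoint binodal laws of Ref. 1 follow from the Hamiltonian. The vapor binodal has exponent $16/15$ and the liquid binodal has exponent $8$, with the amplitudes in (3.3) and (3.4). The single expression (3.2) extends the former to both sides of $T_e$.

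The proof rests on (I1)–(I5), some of which are at present available only in preprints. It is confined to two dimensions and to large $r$. It bounds the corrections in (3.2) but does not identify their exponents, and it does not construct the triple line or the liquid–liquid binodals.

The asymmetry allowed in (2.1) leaves the effective interaction of the liquid even. Unequal bond energies for the two species would generate odd terms. To treat those, one would need (2.3) with an exponent above 2 for functions invariant under quarter turns.

## References

1. Y. C. Kim, M. E. Fisher and M. C. Barbosa, J. Chem. Phys. **115**, 933 (2001); arXiv:cond-mat/0102195.
2. M. E. Fisher and P. J. Upton, Phys. Rev. Lett. **65**, 2402 (1990); M. E. Fisher and M. C. Barbosa, Phys. Rev. B **43**, 11177 (1991).
3. M. C. Barbosa and M. E. Fisher, Phys. Rev. B **43**, 10635 (1991).
4. M. E. Fisher and Y. C. Kim, J. Chem. Phys. **117**, 779 (2002).
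5. Y. C. Kim, M. E. Fisher and G. Orkoulas, Phys. Rev. E **67**, 061506 (2003).
6. N. B. Wilding, Phys. Rev. E **55**, 6624 (1997).
7. H. W. Diehl and M. Smock, arXiv:cond-mat/9908311 and cond-mat/0102082.
8. A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).
9. OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (23 September 2026), github.com/openai/math.
10. OpenAI, *Logarithmic relative fluctuations in the weakly disordered planar Ising model*, preprint (5 October 2026), same repository. We use the lemma "Invariant charges" and the proposition "Averaging and charge cancellation," with $\nu=1/4$ and the energy rescaled by a factor 2.
11. OpenAI, *Buffered comparison and stopping-band resolution in critical Ising*, preprint (23 September 2026), same repository, Lemma 2.2 and Cor. 2.5.
12. M. Blume, V. J. Emery and R. B. Griffiths, Phys. Rev. A **4**, 1071 (1971).
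13. M. Zahradník, Commun. Math. Phys. **93**, 559 (1984); C. Borgs and J. Z. Imbrie, *ibid.* **123**, 305 (1989).
14. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
15. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
16. F. Camia, J. Jiang and C. M. Newman, arXiv:1709.00582, Thm. 4; the exponent is due to F. Camia, C. Garban and C. M. Newman, arXiv:1205.6612.
17. D. Chelkak, C. Hongler and K. Izyurov, Ann. Math. **181**, 1087 (2015); arXiv:2103.10263.
18. F. Camia, C. Garban and C. M. Newman, Ann. Probab. **43**, 528 (2015).
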